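\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hGX}{\hat G^{X}}
\newcommand{\hGY}{\hat G^{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{\bf Exact tests and optimal estimates for the number of clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guarantees for choosing the number of clusters usually require a model for the
noise. This paper gives guarantees that do not. Suppose only that two blocks
of features are independent within each cluster. We show that a form of
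cross-validation produces signs that are exactly fair coin flips whenever the
proposed number of clusters is too large, whatever the distributions and
whatever the clustering algorithm. The result is a finite-sample,
distribution-free test and lower confidence bound. When all $P$ features are
independent within clusters, we determine up to constants the separation
needed to recover the number of clusters from $N$ observations. If $w$ is the
smallest cluster proportion and $Nw \gtrsim \log(1/w)$, the critical squared
separation, measured on the rank scale, is
\[
  \log(1/w) + \sqrt{P \log(1/w) / (Nw)}.
\]
An estimator built from the test attains this rate without knowing $w$, and
with no conditions on moments, noise levels or cluster balance. A modified
test allows any known bound $\rho < 1$ on the within-cluster maximal
correlation between the blocks.
\end{abstract}

\noindent
{\it Keywords:} clustering, cross-validation, distribution-free inference,
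latent class model, minimax separation

\newpage
\section{Introduction}
\label{sec:intro}

Clustering summarizes a sample by a short list of groups. When the groups are
read as cell types, disease subtypes or classes of respondents, the length of
the list is a scientific claim. An analyst who reports $k$ groups would like
to know that the data could not have come from fewer, and would like to be
sure that a group is missed only when no method could have found it. Both
questions are hard when the noise is high-dimensional, heavy-tailed and
different from one group to the next.

Many answers start from a parametric model. Penalized likelihood is then
consistent \citep{keribin2000}. The likelihood ratio is irregular
\citep{hartigan1985}, but sample splitting gives conservative finite-sample
tests \citep{wasserman2020}. For Gaussian noise with identity covariance,
\citet{gassiat2026} find the minimax error rates for the number of components
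when the centers are very close together. \citet{even2024} treat the related
problem of recovering a known number $K$ of balanced isotropic Gaussian
clusters. They show that the critical squared separation has order
$\log K + \sqrt{PK\log K/N}$, which matches the detection threshold of
\citet{banks2018}.

Other authors replace the noise model by independence of the features within
clusters \citep{allman2009}. The number of clusters is then at least the rank
of the joint distribution of two blocks of features. \citet{kasahara2014}
estimate this rank from contingency tables, with asymptotic guarantees.
\citet{kwon2021} threshold the singular values of a kernel operator and obtain
consistency and non-asymptotic bounds. Spectral methods apply in high
dimensions under conditions on the singular values of the matrix of cluster
means \citep{lyu2024}. These results do not give an exact null distribution,
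and they do not determine the separation that counting the clusters requires.

A further group of methods uses held-out data \citep{tibshirani2005}. Following
\citet{gabriel2002} and \citet{owen2009}, \citet{fu2017} hold out both rows
and columns, and select the $k$ for which one block of features best predicts
the other. They prove that this rule is correct for noiseless data, and they
compare candidate values of $k$ in Gaussian examples with one or two clusters.
Their evidence for heterogeneous and heavy-tailed noise is empirical. Their
analysis of a bivariate normal cluster covers correlations below $1/2$; above
that value their rule overestimates in simulations, and their remedy has no
proof.

The method in this paper keeps the folds of \citet{fu2017} and replaces the
prediction error by the parity of a permutation. We describe it in
Section~\ref{sec:method}. In Section~\ref{sec:exact} we prove that it gives an
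exact distribution-free test, and that it can detect every alternative that
any exact test can detect. Section~\ref{sec:unknown} contains the main result:
an estimator built from the test recovers the number of clusters at the
minimax separation, up to a constant, for arbitrary feature distributions and
arbitrarily unbalanced clusters. In Section~\ref{sec:corr} we extend the
method to correlated noise. Section~\ref{sec:discussion} discusses what
remains open.

\section{Sign cross-validation for clustering}
\label{sec:method}

\subsection{Problem statement}

The data are $N$ independent and identically distributed rows
$W_1, \dotsc, W_N \in \R^P$. Row $i$ has an unobserved label
$G_i \in \{1, \dotsc, K\}$, and cluster $g$ has proportion
$w_g = \Pr(G_i = g) > 0$. Our goal is inference about $K$.

Every distribution is a mixture with one component, so we must say what a
cluster is. We use the definition implicit in cross-validation across columns:
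the label accounts for the dependence between features. Split the columns into
two blocks and write $W = (X, Y)$.
\begin{itemize}
  \item In the \emph{block model}, $X$ and $Y$ are independent given $G$.
    Dependence inside each block is unrestricted.
  \item In the \emph{latent class model}, all $P$ features are independent
    given $G$. This is a block model for every split of the columns.
\end{itemize}
Neither model restricts the distribution of any feature in any cluster. We
weaken the independence assumption in Section~\ref{sec:corr}. Throughout, $C$
and $c$ denote positive universal constants that may change from line to line.

\subsection{The sign test}
\label{sec:sign}

Divide the rows into training rows and test rows. The test has four steps.
\begin{enumerate}
  \item \textbf{Cluster:} Using the training rows in any way, choose an
    integer $k \geq 2$ and two classifiers with values in
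    $\{0, 1, \dotsc, k\}$. The classifier $\hGX$ sees only $X$, and $\hGY$
    sees only $Y$. The value $0$ means that the classifier abstains.
  \item \textbf{Match:} Apply $\hGX$ to the test rows, and let $B$ be the size
    of the smallest of the classes $1, \dotsc, k$. For $b = 1, \dotsc, B$,
    form the tuple $(i_1, \dotsc, i_k)$ in which $i_a$ is the $b$th test row
    of class $a$.
  \item \textbf{Compare:} Reclassify each tuple with $\hGY$, and record
    \[
      S_b = \det\bigl[ 1\{\hGY(Y_{i_a}) = a'\} \bigr]_{a,a'=1}^{k}.
    \]
    Thus $S_b = 1$ if the new labels are an even permutation of
    $1, \dotsc, k$, $S_b = -1$ if they are an odd permutation, and $S_b = 0$
    otherwise.
  \item \textbf{Evaluate:} Let $B_+$ and $B_-$ count the positive and negative
    signs. The $p$-value for the hypothesis $K < k$ is
    \[
      p = \Pr\{ \Bin(B_+ + B_-, 1/2) \geq B_+ \},
    \]
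    where the counts are held fixed.
\end{enumerate}

To estimate $K$, run the test on several candidate fits, indexed by $m$, at
prespecified levels $\alpha_m$ with $\sum_m \alpha_m \leq \alpha$. All
candidates may share the same test rows. Let $\hat K$ be the largest $k$ among
the candidates with $p \leq \alpha_m$, and set $\hat K = 1$ if there is none.

For $k = 2$, the signs count concordant and discordant pairs, as in the rank
correlation of \citet{kendall1938}. For general $k$, their mean is the
determinant of a confusion matrix. The link between such matrices and $K$ is
the one used by \citet{kasahara2014}, and unbiased estimates of their
determinants appear in \citet{kong2020}. We have not found the exact null
distribution below in earlier work.

\section{Exactness}
\label{sec:exact}

The first proposition says that when $k$ is too large, the signs have a known
distribution.

\begin{proposition}\label{prop:exact}
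Let $\mathcal{F}$ be a $\sigma$-field containing the training rows, any
auxiliary randomization, and the values of $X_i$ and $G_i$ for all test rows.
Suppose that
\begin{enumerate}[label=(\roman*)]
  \item The labels of the test rows take at most $K$ values.
  \item Given $\mathcal{F}$, the test responses $Y_i$ are independent, and two
    responses with the same label have the same distribution.
\end{enumerate}
Then on the event $k > K$, given $\mathcal{F}$ and $|S_1|, \dotsc, |S_B|$, the
nonzero signs are independent and uniform on $\{-1, 1\}$. In particular, in
every block model and for every sample size,
\[
  \Pr(\hat K > K) \leq \alpha.
\]
\end{proposition}

\begin{proof}
Condition on $\mathcal{F}$. This fixes the classifiers, the tuples and the
labels. A tuple has $k > K$ rows, so two of them have the same label.
Exchanging the responses of these two rows does not change the joint
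distribution of the responses. It does exchange two rows of the matrix that
defines $S_b$. Hence $S_b$ and $-S_b$ have the same distribution. The tuples
are disjoint, so the signs are independent, and the first claim follows.

It follows that each candidate has
$\Pr(k > K,\ p \leq \alpha_m) \leq \alpha_m$. Summing over the candidates
gives the second claim.
\end{proof}

The proposition does not require the classifiers to be accurate or the
clusters to be separated. For example, if ten tuples all keep their labels,
then $p = 2^{-10}$, regardless of the dimension and of how the classifiers
were trained. The labels need not be independent either. The same test
therefore bounds the number of states in a hidden Markov model, with the
observations at even times as responses and those at odd times as training
data and predictors. It also bounds the number of communities in a stochastic
block model, with the edges from each test node to a separate reference set as
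responses and all other edges as training data and predictors.

To study power, we need the mean of the signs.

\begin{lemma}\label{lem:mean}
Suppose that the test rows are independent and identically distributed, and
independent of the training rows. Given the training rows and the values of
$\hGX$ on the test rows, the signs are independent and identically
distributed, with
\[
  \E S_b = \det\bigl[ \Pr(\hGY = a' \mid \hGX = a) \bigr]_{a,a'=1}^k,
  \quad
  \Pr(S_b \neq 1) \leq \sum_{a=1}^k \Pr(\hGY \neq a \mid \hGX = a).
\]
\end{lemma}

\begin{proof}
The rows of the matrix that defines $S_b$ are conditionally independent, and
the determinant is linear in each row. This gives the mean. If every member of
the tuple keeps its label then $S_b = 1$, which gives the inequality.
\end{proof}

Define the \emph{rank} $r$ of a block model to be the smallest number of terms
needed to write the law of $(X,Y)$ as $\sum_{g=1}^r \phi_g \otimes \psi_g$,
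where $\phi_g$ and $\psi_g$ are finite signed measures. We have $r \leq K$,
with equality when the $K$ cluster distributions are linearly independent in
each block. The next proposition shows that the rank is exactly what an exact
test can see.

\begin{proposition}\label{prop:scope}
Fix a block model of rank $r$ and an integer $k \geq 2$.
\begin{enumerate}[label=(\alph*)]
  \item If $k \leq r$, there are classifiers for which $p \to 0$ in
    probability as the number of test rows grows.
  \item Suppose that $k > r$. If a test, possibly randomized, rejects with
    probability exactly $\alpha$ in every block model with fewer than $k$
    clusters, then it rejects with probability $\alpha$ in the given model.
\end{enumerate}
\end{proposition}

\begin{proof}
In a shortest representation, the $\phi_g$ are linearly independent, and so
are the $\psi_g$. They remain so when restricted to suitable finite partitions
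of the two sample spaces. The table of cell probabilities for these partitions
has rank $r$. If $k \leq r$, choose a nonsingular $k \times k$ subtable, number
its rows and columns so that the determinant is positive, and abstain on the
other cells. Then $B \to \infty$, and $\E S_b > 0$ by Lemma~\ref{lem:mean}.
When $B_+ > B_-$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
  p \leq \exp\{ -(B_+ - B_-)^2 / (2B) \},
\end{equation}
so (a) follows from the law of large numbers.

For (b), take positive and negative parts and set
\[
  \nu_s = \sum_{g=1}^r (\phi_g^+ + s \phi_g^-) \otimes (\psi_g^+ + s \psi_g^-).
\]
For $s > 0$, this is a positive multiple of a block model with at most $r < k$
clusters. If $\zeta$ is the critical function of the test, then
$\int (\zeta - \alpha) \, d\nu_s^{\otimes N}$ is a polynomial in $s$ that
vanishes for all $s > 0$. It therefore vanishes at $s = -1$, and $\nu_{-1}$ is
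the given model.
\end{proof}

\section{Analysis under unknown noise}
\label{sec:unknown}

\subsection{Separated clusters}

We now work in the latent class model. Let $F_{gj}$ be the distribution
function of feature $j$ in cluster $g$, and let $F_j = \sum_g w_g F_{gj}$. We
measure separation by the summed Cram\'er--von Mises distance
\[
  \Delta^2 = \min_{g \neq h} \sum_{j=1}^P
    \int \{ F_{gj}(t) - F_{hj}(t) \}^2 \, dF_j(t),
\]
with $\Delta = \infty$ when $K = 1$. This quantity is invariant under strictly
increasing transformations of the features, and it registers differences in
spread and shape as well as location. It also controls the usual Euclidean
separation. Suppose that the clusters have centers $\mu(g) \in [-1,1]^P$, and
that the noise has a common density that is at least $b$ on $[-2,2]$.
Restricting each integral to $[-1,1]$ gives
$\Delta^2 \geq 2 b^3 \min_{g \neq h} \|\mu(g) - \mu(h)\|^2$. Cauchy noise is
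an example.

The estimator uses five disjoint samples of $n = \lfloor N/5 \rfloor$ rows.
\begin{enumerate}
  \item Independently for each feature $j$, pick a row of the first sample
    uniformly at random and let $t_j$ be its $j$th entry. In the other
    samples, replace $W_{ij}$ by $Z_{ij} = 1\{W_{ij} \leq t_j\}$.
  \item Assign each feature to $X$ or $Y$ by an independent fair coin flip.
  \item For each $m = 4, 8, 16, \dotsc$ with $m \leq n/4$, apply the procedure
    of Appendix~\ref{app:classifiers} to the next three samples, with
    parameters $m$ and $L = \log(en/m)$.
  \item Test each fit that has $k \geq 2$ on the last sample, at level
    $\alpha_m = \alpha/m$, and report $\hat K$.
\end{enumerate}
Its only inputs are the data and $\alpha$. The idea of coding heavy-tailed
features as random bits is used by \citet{chaudhuri2008}.

\begin{proposition}\label{prop:main}
In every latent class model, $\Pr(\hat K > K) \leq \alpha$. Let
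$0 < w \leq 1/2$, write $\ell = \log(1/w)$, and suppose that
\begin{enumerate}[label=(\roman*)]
  \item Every cluster has proportion at least $w$.
  \item The sample size satisfies $Nw \geq C \{ \ell + \log(1/\alpha) \}$.
  \item The separation satisfies
    $\Delta^2 \geq C \bigl\{ \ell + \sqrt{P\ell/(Nw)} \bigr\}$.
\end{enumerate}
Then
\[
  \Pr(\hat K = K) \geq 1 - \alpha - e^{-cNw} - e^{-c\Delta^2}.
\]
\end{proposition}

For balanced clusters, $w$ has order $1/K$, and assumption (iii) asks for
$\Delta^2 \gtrsim \log K + \sqrt{PK \log K/N}$. This is the rate that
\citet{even2024} prove for clustering when $K$ is known and the noise is
isotropic Gaussian. Here $K$ is unknown, the noise is arbitrary, and the
clusters may have very different sizes. The centers may be linearly dependent,
and $P$ may be much larger or much smaller than $N$.

The proof rests on two lemmas. The first supplies classifiers, and is proved
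in Appendix~\ref{app:classifiers}. It does not require independent features.

\begin{lemma}\label{lem:learn}
Let $m$ be even with $4 \leq m \leq n/4$, let $L \geq \log(en/m)$, and set
$\tau = L + \sqrt{PL/m}$. Consider three independent samples of $n$ rows from
a mixture on $\R^P$ with cluster means $\mu(g) = (\mu^X(g), \mu^Y(g))$. There
is a universal constant $C_0$ with the following property. Suppose that
\begin{enumerate}[label=(\roman*)]
  \item $\E[ e^{\ip{u}{Z - \mu(g)}} \mid G = g ] \leq e^{\|u\|^2/2}$ for all
    $u$ and $g$.
  \item $n w_g \geq 4m$ for all $g$.
  \item $\|\mu^J(g) - \mu^J(h)\|^2 \geq C_0 \tau$ for $J = X, Y$ and all
    $g \neq h$.
\end{enumerate}
Then with probability at least $1 - 5Ke^{-m/2}$, the procedure of
Appendix~\ref{app:classifiers} returns $k = K$ and two classifiers which, after
a common relabeling, satisfy $\Pr(\hat G^J \neq g \mid G = g) \leq e^{-10L}$
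for $J = X, Y$ and all $g$.
\end{lemma}

The second lemma converts accurate classifiers into a significant test. Its
parameter $\rho$ will be zero until Section~\ref{sec:corr}.

\begin{lemma}\label{lem:power}
Let $0 \leq \rho < 1$ and $k = K \geq 2$, and suppose that $w_g \geq w$ for
all $g$. Suppose that both classifiers have error probability at most
$(1-\rho)w/64$ in every cluster. Then with $n$ test rows,
\[
  B \geq nw/4 \quad\text{and}\quad B - B_+ \leq (1-\rho) B/8,
\]
except with probability at most $Ke^{-nw/16} + e^{-(1-\rho)nw/192}$.
\end{lemma}

\begin{proof}
Each class of $\hGX$ has probability at least $w/2$. The bound on $B$ follows
from the Chernoff bounds in Appendix~\ref{app:technical}. By
Lemma~\ref{lem:mean},
\[
  \Pr(S_b \neq 1) \leq (2/w) \Pr(\hGX \neq \hGY) \leq (1-\rho)/16.
\]
Given $B$, the count $B - B_+$ therefore exceeds $(1-\rho)B/8$ with
probability at most $e^{-(1-\rho)B/48}$.
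\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The first claim is Proposition~\ref{prop:exact}. It remains to bound
$\Pr(\hat K < K)$, so assume that $K \geq 2$. Note that $K \leq 1/w$.

Let $\hat w_g$ be the proportion of cluster $g$ in the first sample. Except
with probability $Ke^{-nw/8}$, we have $\hat w_g \geq w_g/2$ for all $g$.
Given the labels in the first sample, its columns are independent. The
thresholds $t_j$ are then independent, with distributions
$\sum_g \hat w_g F_{gj}$. For $g \neq h$, the squared distance between the
means of $Z$ in block $X$ is
\[
  \sum_{j=1}^P 1\{j \text{ is assigned to } X\}
    \{ F_{gj}(t_j) - F_{hj}(t_j) \}^2 .
\]
This is a sum of independent terms in $[0,1]$ with total mean at least
$\Delta^2/4$. The same holds in block $Y$. Except with probability
$K^2 e^{-\Delta^2/32}$, all these squared distances are at least $\Delta^2/8$.

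Condition on the thresholds and the column split. Consider the candidate with
$nw/8 < m \leq nw/4$, for which
\[
  \log(4e/w) \leq L \leq \log(8e/w),
  \qquad
  \tau \leq C \bigl\{ \ell + \sqrt{P\ell/(Nw)} \bigr\}.
\]
Within a cluster, $Z$ has independent coordinates in $[0,1]$, so Hoeffding's
lemma gives assumption (i) of Lemma~\ref{lem:learn}. Its other assumptions
hold by the choice of $m$ and our assumption (iii). Except with probability
$5Ke^{-nw/16}$, this candidate has $k = K$ and error probabilities at most
$e^{-10L} \leq w/64$.

On the event of Lemma~\ref{lem:power} with $\rho = 0$, we have
$B_+ - B_- \geq 3B/4$. By \eqref{eq:hoeffding} and assumption (ii),
\[
  p \leq e^{-9B/32} \leq e^{-nw/16} \leq \alpha/m,
\]
so $\hat K \geq K$. When $C$ is large, assumptions (ii) and (iii) make the sum
of the exceptional probabilities at most $e^{-cNw} + e^{-c\Delta^2}$.
\end{proof}

\subsection{Clusters that cannot be counted}

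The separation in Proposition~\ref{prop:main} cannot be reduced by more than a
constant factor, even for an estimator that knows $w$.

\begin{proposition}\label{prop:lower}
Let $N, P \geq 1$ and $0 < w \leq 1/2$, and write $\ell = \log(1/w)$. For
every estimator $\tilde K$, there is a latent class model with binary
features, with all proportions at least $w$, and with
\[
  \Delta^2 \geq c \min\bigl\{ P,\ \ell + \sqrt{P\ell/(Nw)} \bigr\},
\]
in which $\Pr(\tilde K \neq K) \geq 1/3$.
\end{proposition}

The minimum with $P$ is unavoidable, because $\Delta^2 \leq P$ whenever
$K \geq 2$.

Both terms of the bound come from comparison with the uniform distribution
$\nu_0$ on $\{-1,1\}^P$, which is a latent class model with $K = 1$. If a
feature is marginally uniform on $\{-1,1\}$ and has means $\mu_{gj}$ and
$\mu_{hj}$ in two clusters, it contributes $(\mu_{gj} - \mu_{hj})^2/8$ to
their squared separation. The next two lemmas give one construction for each
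term.

\begin{lemma}\label{lem:ident}
There is a latent class model with $K \geq 2$, proportions at least $w$ and
$\Delta^2 \geq c \min(P, \ell)$ whose rows have distribution exactly $\nu_0$.
\end{lemma}

\begin{proof}
If $w > 2^{-6}$, split $\nu_0$ into two clusters by the value of the first
feature. This gives $\Delta^2 = 1/2$.

Otherwise, let $q = \min\{ P, \lfloor (\log_2(1/w) - 2)/4 \rfloor \}$, so that
$q \geq 1$ and $q \geq c\min(P,\ell)$. Set $d = 4q + 2$. Index the clusters by
the vectors $g \in \mathbb{F}_2^d$, and give each the proportion
$2^{-d} \geq w$. Draw $a_{js}$ independently and uniformly from
$\mathbb{F}_2^d$, for $j \leq q$ and $s \leq 15$. Define the feature means by
\[
  \mu_{gj} = \sum_{s=1}^{15} 2^{-s} (-1)^{a_{js} \cdot g}
  \quad (j \leq q),
  \qquad
  \mu_{gj} = 0 \quad (j > q).
\]

The mixture is $\nu_0$ if the average over $g$ of $\prod_{j \in J} \mu_{gj}$
vanishes for every nonempty $J \subseteq \{1, \dotsc, q\}$. Expanding the
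product shows that this holds provided that no sum $\sum_{j \in J} a_{j s_j}$
is zero. There are $16^q - 1$ such sums, and each is uniformly distributed.
The condition therefore fails with probability less than $16^q 2^{-d} = 1/4$.

For $u \neq 0$, call a feature $j \leq q$ blind to $u$ if $a_{js} \cdot u = 0$
for all $s$. Features are blind to $u$ independently, with probability
$2^{-15}$. The probability that some $u$ has at least $q/2$ blind features is
at most $2^d \, 2^q \, 2^{-15q/2} \leq 2^{-1/2}$.

Since $1/4 + 2^{-1/2} < 1$, some choice of the $a_{js}$ avoids both events. If
$j$ is not blind to $g - h$, then $\mu_{gj}$ and $\mu_{hj}$ are distinct odd
multiples of $2^{-15}$, so they differ by at least $2^{-14}$. Hence
$\Delta^2 \geq 2^{-32} q$.
\end{proof}

\begin{lemma}\label{lem:highdim}
There is a prior on latent class models with two clusters, proportions $w$ and
$1 - w$, and $\Delta^2 \geq c \min\{ P, \sqrt{P\ell/(Nw)} \}$, under which the
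law of the data is within total variation distance $1/3$ of
$\nu_0^{\otimes N}$.
\end{lemma}

\begin{proof}
We use a truncated second moment, as in \citet{banks2018}. Define $\delta > 0$
by $\delta^4 = \min\{ 1, \ell/(1000PNw) \}$, and draw $v$ uniformly from
$\{-1,1\}^P$. Give cluster~1 proportion $w$ and mean $(1-w)\delta v$, and give
cluster~2 mean $-w\delta v$. Each feature is marginally uniform, so
$\Delta^2 = P\delta^2/8$, as required.

Set $a_i = 1\{G_i = 1\} - w$. The likelihood ratio with respect to
$\nu_0^{\otimes N}$ is
\[
  \Lambda = \E_{a,v} \prod_{i,j} (1 + \delta a_i v_j W_{ij}).
\]
Let $A$ be the event $\|a\|^2 \leq 20Nw$, which has probability at least
$0.95$ by Markov's inequality. Define $\Lambda_A$ by inserting the indicator
of $A$ in this expectation. Write $\E_0$ for expectation under
$\nu_0^{\otimes N}$, and let $(a', v')$ be an independent copy of $(a,v)$.
All factors below are nonnegative, so
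\begin{align*}
  \E_0 \Lambda_A^2
  &\leq \E \Bigl[ 1_A \prod_{i,j} (1 + \delta^2 a_i a_i' v_j v_j') \Bigr] \\
  &\leq \E \bigl[ 1_A \cosh^P(\delta^2 \ip{a}{a'}) \bigr]
  \leq \E \bigl[ 1_A \exp(P\delta^4 \ip{a}{a'}^2/2) \bigr].
\end{align*}
Given $a \in A$, Lemma~\ref{lem:ks} shows that $\ip{a}{a'}$ is sub-Gaussian
with variance parameter at most $10Nw/\ell$. Since
$P\delta^4 \cdot 10Nw/\ell \leq 0.01$, Lemma~\ref{lem:subg} gives
$\E_0 \Lambda_A^2 \leq 0.99^{-1/2} < 1.01$. Therefore
\[
  \E_0 |\Lambda - 1|
  \leq \E_0 (\Lambda - \Lambda_A) + \{ \E_0 (\Lambda_A - 1)^2 \}^{1/2}
  \leq 0.05 + (1.01 - 1.9 + 1)^{1/2} < 0.4.
\]
The total variation distance is half of the left side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Use whichever of the two lemmas gives the larger separation. If
$\Pr(\tilde K \neq 1) < 1/3$ under $\nu_0$, then $\Pr(\tilde K = 1) > 1/3$
under some model with $K \geq 2$ from that lemma.
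\end{proof}

Lemma~\ref{lem:ident} shows that below separation $c\log(1/w)$ the number of
clusters is not even identifiable. The corresponding obstruction for Gaussian
mixtures is a superpolynomial sample size \citep{regev2017}. The lemma also
explains why our confidence bound is one-sided; see \citet{donoho1988} for the
general phenomenon.

The requirement $Nw \gtrsim \log(1/w)$ would arise even if the labels were
observed. Compare $K \geq 10$ equally likely labels with the same labels after
one, chosen at random, has been deleted. The likelihood ratio for $N$ draws
has second moment
\[
  \frac{1}{K} \Bigl( \frac{K}{K-1} \Bigr)^N
  + \frac{K-1}{K} \Bigl\{ \frac{K(K-2)}{(K-1)^2} \Bigr\}^N
  \leq 1 + \frac{e^{N/(K-1)}}{K}.
\]
The two cases are thus within total variation distance $1/6$ whenever
$N \leq (K-1)\log(K/9)$.

\section{Adjusting for correlation}
\label{sec:corr}

Now fix a column split and allow the two blocks to be dependent within
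clusters. We assume that their maximal correlation is at most a known
$\rho < 1$. That is, for every cluster $g$ and all bounded functions $f$ and
$h$,
\begin{equation}\label{eq:maxcorr}
  \cov\{ f(X), h(Y) \mid G = g \}
  \leq \rho \, [ \var\{ f(X) \mid G = g \} \var\{ h(Y) \mid G = g \} ]^{1/2}.
\end{equation}
For a Gaussian cluster, the smallest such $\rho$ is the first canonical
correlation between the blocks \citep{lancaster1966}. Some bound is necessary,
since with $\rho = 1$ every distribution is a single cluster.

The test needs two changes.
\begin{enumerate}
  \item Replace the $p$-value by
    $p^X = \Pr\{ \Bin(B, (1+\rho)/2) \geq B_+ \}$.
  \item Repeat the Match and Compare steps with the roles of the blocks
    exchanged, giving $p^Y$. Report $p_\rho = \max(p^X, p^Y)$.
\end{enumerate}

\begin{proposition}\label{prop:corr}
If \eqref{eq:maxcorr} holds, then
$\Pr(k > K,\ p_\rho \leq \alpha) \leq \alpha$ for every training procedure and
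every sample size.
\end{proposition}

\begin{proof}
Condition on the training rows, and suppose that $k > K$. For
$a, a' = 1, \dotsc, k$, set $x_a = \Pr(\hGX = a)$ and
$y_{a'} = \Pr(\hGY = a')$. If any of these is zero then $p_\rho = 1$, so
assume that all are positive. Define the matrix
\[
  M_{aa'} = \Pr(\hGX = a, \hGY = a') / \sqrt{x_a y_{a'}}.
\]
For unit vectors $u, v \in \R^k$, we have $u^T M v = \E[f(X) h(Y)]$, where
\[
  f = \sum_a u_a x_a^{-1/2} 1\{\hGX = a\},
  \qquad
  h = \sum_{a'} v_{a'} y_{a'}^{-1/2} 1\{\hGY = a'\}
\]
both have second moment one. All singular values of $M$ are therefore at most
one.

Because $k > K$, we can choose $u$ so that $f$ has mean zero in every cluster.
For this $u$ and every $v$, \eqref{eq:maxcorr} and the Cauchy--Schwarz
inequality give
\[
  u^T M v = \sum_g w_g \cov(f, h \mid G = g) \leq \rho.
\]
The smallest singular value of $M$ is thus at most $\rho$, and so
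$|\det M| \leq \rho$.

Let $\theta^X$ and $\theta^Y$ be the means of the signs in the two runs. By
Lemma~\ref{lem:mean}, $\theta^X \theta^Y = (\det M)^2 \leq \rho^2$, so at
least one of the means is at most $\rho$. Suppose that $\theta^X \leq \rho$;
the other case is symmetric. Then
$\Pr(S_b = 1) \leq (1 + \theta^X)/2 \leq (1+\rho)/2$. Given $B$, the count
$B_+$ is stochastically smaller than $\Bin(B, (1+\rho)/2)$. Hence
$\Pr(p_\rho \leq \alpha) \leq \Pr(p^X \leq \alpha) \leq \alpha$.
\end{proof}

The modified test retains its power. Let $\sigma$ be a known bound on the
noise scale. Divide the data by $\sigma$, and form four samples of
$n = \lfloor N/4 \rfloor$ rows. Define $\hat K_\rho$ by steps 3 and 4 of the
estimator in Section~\ref{sec:unknown}, using $L = \log[en/\{m(1-\rho)\}]$ and
the $p$-values $p_\rho$.

\begin{proposition}\label{prop:corr-power}
Let $0 < w \leq 1/2$ and $\ell_\rho = \log[1/\{(1-\rho)w\}]$. Suppose that
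\eqref{eq:maxcorr} holds, and that
\begin{enumerate}[label=(\roman*)]
  \item Every cluster has proportion at least $w$, and
    $\E[ e^{\ip{u}{W - \mu(g)}} \mid G = g ] \leq e^{\sigma^2\|u\|^2/2}$ for
    all $u$ and $g$.
  \item $(1-\rho) Nw \geq C \{ \ell_\rho + \log(1/\alpha) \}$.
  \item In each block, all squared distances between cluster means are at
    least $C\sigma^2 \{ \ell_\rho + \sqrt{P\ell_\rho/(Nw)} \}$.
\end{enumerate}
Then $\Pr(\hat K_\rho = K) \geq 1 - \alpha - e^{-c(1-\rho)Nw}$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:corr} bounds the probability of overestimation by
$\alpha$. Assume that $K \geq 2$, and take the candidate with
$nw/8 < m \leq nw/4$. Lemma~\ref{lem:learn} gives $k = K$ and error
probabilities at most $e^{-10L} \leq (1-\rho)w/64$. Apply
Lemma~\ref{lem:power} to both runs. On the resulting event, a Chernoff bound
gives
\[
  p^X = \Pr\{ \Bin(B, (1-\rho)/2) \leq B - B_+ \}
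  \leq e^{-(1-\rho)B/16} \leq e^{-(1-\rho)nw/64},
\]
and likewise for $p^Y$. Since $\log m \leq \log\{(1-\rho)nw\} + \ell_\rho$,
assumption (ii) makes this at most $\alpha/m$. It also makes the sum of the
exceptional probabilities at most $e^{-c(1-\rho)Nw}$.
\end{proof}

This covers Gaussian clusters with different, unknown covariance matrices of
norm at most $\sigma^2$. The correlation $1/2$ that limits the squared-error
rule of \citet{fu2017} plays no special role: any $\rho < 1$ can be handled,
provided that the bound is supplied.

\section{Discussion}
\label{sec:discussion}

We have shown that holding out rows and columns yields exact inference for the
number of clusters, with no model for the noise. We have also found the
separation at which the clusters of a latent class model can be counted.
Insisting on a distribution-free error guarantee costs at most a constant
factor in that separation.

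The test accepts any clustering method, including spectral and hierarchical
methods, once its output is turned into two classifiers. It requires only two
classifier evaluations per test row. Lemma~\ref{lem:power} shows that any
method accurate enough to recover the clusters can also certify their number.

There are three limitations. First, the classifiers that attain the minimax
rate search over subsets of rows and take exponential time, and their
constants are far from practical. The low-degree bounds of \citet{even2024}
suggest that a gap between fast and optimal methods is real for clustering
when $K$ and $P$ are large. Second, when many clusters overlap heavily, the
determinant in Lemma~\ref{lem:mean} can be exponentially small in $k$, and the
test then needs many rows. We do not know the most efficient exact test in
that regime. Third, the test counts the groups needed to explain the
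dependence between the blocks. If a continuous factor acts within clusters,
its effect must be allowed for through $\rho$.

\appendix

\section{Construction of the classifiers}
\label{app:classifiers}

This appendix defines the procedure of Lemma~\ref{lem:learn} and proves the
lemma. A global criterion such as $k$-means can sacrifice a small cluster in
order to overfit a large one. We avoid this by treating each set of $m$ rows
as an expert and using an online update whose guarantee holds for every expert
separately. The update is the Soft-Bayes rule of \citet{orseau2017}. The
screening step adapts the four-point comparisons of \citet{bunea2020}.

\subsection{The procedure}

Set
\[
  t = 10mL, \qquad \omega = m/n, \qquad \beta = L/(24\tau).
\]
Let $\kappa$ be the universal constant fixed in Appendix~\ref{app:merge}. A
subscript $J$ restricts an inner product or norm to block $X$, to block $Y$,
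or to all columns. We omit it in the last case.

\begin{enumerate}
  \item \textbf{Screen:} Call two rows $i, i'$ of the first sample compatible
    if
    \[
      \ip{Z_i - Z_{i'}}{Z_l - Z_{l'}} \leq 2\sqrt{t} \, \|Z_l - Z_{l'}\|
    \]
    for all other rows $l, l'$ of that sample. A \emph{prototype} is a set of
    $m$ pairwise compatible rows. Let $\cT$ be the set of prototypes, and for
    $T \in \cT$ define
    \[
      D_J(z, T) = \frac{1}{m(m-1)} \sum_{i, i' \in T,\ i \neq i'}
        \ip{z - Z_i}{z - Z_{i'}}_J,
      \qquad
      f_T^J(z) = e^{-\beta D_J(z,T)}.
    \]
  \item \textbf{Reweight:} Let $\lambda_1$ be uniform on $\cT$. For the rows
    $z_1, \dotsc, z_n$ of the second sample, set
    \[
      R_s(T) = \frac{f_T(z_s)}{\sum_{T'} \lambda_s(T') f_{T'}(z_s)},
      \qquad
      \lambda_{s+1}(T) = \lambda_s(T) \{ 1 - \omega + \omega R_s(T) \}.
    \]
    Each $\lambda_s$ is a probability vector. Let $\bar\lambda$ be the average
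    of $\lambda_1, \dotsc, \lambda_n$, and let
    $\bar f = \sum_T \bar\lambda(T) f_T$.
  \item \textbf{Merge:} Set $H_T(z) = L^{-1} \log\{ \bar f(z)/f_T(z) \}$. Keep
    $T$ if $H_T \leq \kappa$ on at least $m$ rows of the third sample. Join
    two kept prototypes $T, T'$ if $\max(H_T, H_{T'}) \leq 17\kappa$ on at
    least $m$ rows of that sample. Let $k$ be the number of connected
    components, and choose a representative $\hat T_a$ from each.
  \item \textbf{Classify:} For $J = X, Y$, set
    $\hat G^J(z) = \argmin_a D_J(z, \hat T_a)$, breaking ties arbitrarily.
\end{enumerate}
If there are no prototypes, or none is kept, return $k = 1$.

The assumptions of Lemma~\ref{lem:learn} are in force for the rest of this
appendix. They imply that $L > 2$ and
\[
  e^{-L} \leq \omega \leq 1/4, \qquad K \leq e^L, \qquad
  n \leq \binom{n}{m/2} \leq \binom{n}{m} \leq e^{mL}.
\]
Write $\eps_i = Z_i - \mu(G_i)$. For a set $U$ of rows, let $\bar Z_U$,
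$\bar\eps_U$ and $\bar\mu_U$ be the averages of $Z_i$, $\eps_i$ and $\mu(G_i)$
over $U$. Define
\[
  \delta_J(g, T) = \|\mu(g) - \bar\mu_T\|_J^2 / (24\tau).
\]
The symbol $\E_g$ denotes expectation over a new row $Z$ from cluster $g$.

\subsection{Comparing prototypes}

\begin{lemma}\label{lem:score}
There is a universal constant $C_1$ such that, except with probability
$2Ke^{-m/2}$, the first sample has two properties. Each cluster $g$ has a
prototype $T_g$ consisting of its own rows. Also, for all $T, T' \in \cT$, all
$g$ and all $J$,
\begin{equation}\label{eq:score}
  \E_g \bigl[ f_T^J(Z) / f_{T'}^J(Z) \bigr]
  \leq \exp\bigl[ L \{ C_1 + 2\delta_J(g,T') - \delta_J(g,T)/4 \} \bigr].
\end{equation}
\end{lemma}

\begin{proof}
Except with probability $Ke^{-m/2}$, every cluster has at least $2m$ rows in
the first sample. Condition on such labels. For a set $T$ of $m$ rows, a
cluster $g$ and $i \in T$, set
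\[
  a_i = \mu(G_i) - \mu(g),
  \qquad
  b_i = \frac{1}{m-1} \sum_{i' \in T \setminus \{i\}} a_{i'}.
\]
By Lemma~\ref{lem:subg}, each of the following inequalities fails with
probability at most $2e^{-t}$. In the first and fourth, we apply that lemma
conditionally on the second argument of the inner product.
\begin{align}
  |\ip{\eps_i - \eps_{i'}}{Z_l - Z_{l'}}|
    &\leq 2\sqrt{t}\, \|Z_l - Z_{l'}\|, \label{eq:e1} \\
  |\ip{\mu(G_i) - \mu(G_{i'})}{\eps_l - \eps_{l'}}|
    &\leq 2\sqrt{t}\, \|\mu(G_i) - \mu(G_{i'})\|, \label{eq:e2} \\
  \|\bar\eps_U\|^2 &\leq 4(P+t)/|U|, \label{eq:e3} \\
  |\ip{\bar\eps_U}{\bar\eps_{U'}}_J|
    &\leq 2\sqrt{t/m}\, \|\bar\eps_{U'}\|, \label{eq:e4} \\
  \Bigl| \sum_{i \in T} \ip{b_i}{\eps_i}_J \Bigr|
    &\leq \Bigl( 2t \sum_{i \in T} \|b_i\|_J^2 \Bigr)^{1/2}. \label{eq:e5}
\end{align}
Here $i, i', l, l'$ are distinct; $|U| \in \{1, m/2, m\}$ in \eqref{eq:e3};
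and $U, U'$ are disjoint sets of size $m/2$ in \eqref{eq:e4}. There are at
most $11e^{4mL}$ inequalities, so all of them hold except with probability
$22e^{-6mL} \leq e^{-m}$. Assume that they do. We will use
$\sqrt{t(P+t)} \leq 10m\tau$ repeatedly.

By \eqref{eq:e1}, rows from the same cluster are compatible, so $T_g$ exists.
Conversely, let $i$ and $i'$ be compatible, and set
$x = \|\mu(G_i) - \mu(G_{i'})\|$. Choose two other rows with $G_l = G_i$ and
$G_{l'} = G_{i'}$. Compatibility and \eqref{eq:e1}--\eqref{eq:e3} give
\[
  x^2 \leq 2\sqrt{t}\, x + 4\sqrt{t}\, \|Z_l - Z_{l'}\|
      \leq 6\sqrt{t}\, x + 16\sqrt{t(P+t)}.
\]
Hence $x^2 \leq Cm\tau$.

Now fix $T \in \cT$, $g$ and $J$. Let $\bar a = \bar\mu_T - \mu(g)$, and set
\[
  d = \|\bar a\|_J^2,
  \qquad
  v = \frac{1}{m(m-1)} \sum_{i \in T} \|a_i - \bar a\|_J^2.
\]
The preceding bound gives $v \leq C\tau$. Expanding the inner products,
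\[
  D_J(\mu(g), T)
  = d - v + \frac{2}{m} \sum_{i \in T} \ip{b_i}{\eps_i}_J
    + \frac{1}{m(m-1)} \sum_{i \neq i'} \ip{\eps_i}{\eps_{i'}}_J.
\]
Since $b_i = \bar a - (a_i - \bar a)/(m-1)$, we have
$m^{-1} \sum_i \|b_i\|_J^2 \leq d + v$. By \eqref{eq:e5}, the linear term has
absolute value at most
\[
  2\sqrt{20L(d+v)} \leq (d+v)/2 + 40L.
\]
The last term is the average of
$\ip{\bar\eps_U}{\bar\eps_{T \setminus U}}_J$ over the subsets
$U \subset T$ of size $m/2$. By \eqref{eq:e3} and \eqref{eq:e4}, its absolute
value is at most $C\tau$. Therefore
\begin{equation}\label{eq:D}
  |D_J(\mu(g), T) - d| \leq d/2 + C\tau.
\end{equation}

For a new row $Z = \mu(g) + \eps$,
\[
  D_J(Z, T) = \|\eps\|_J^2 + 2\ip{\eps}{\mu(g) - \bar Z_T}_J + D_J(\mu(g), T).
\]
The term $\|\eps\|_J^2$ cancels when two prototypes are compared. Let $d'$ be
the analogue of $d$ for $T'$. By \eqref{eq:D} and the sub-Gaussian assumption,
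\[
  \log \E_g [ f_T^J / f_{T'}^J ]
  \leq \beta (3d'/2 - d/2 + C\tau)
     + 2\beta^2 \|\bar Z_T - \bar Z_{T'}\|_J^2.
\]
By \eqref{eq:e3}, the squared norm is at most $3d + 3d' + 48(P+t)/m$. Finally,
\[
  6\beta^2 \leq \beta/4, \qquad \beta\tau \leq L, \qquad
  \beta^2 (P+t)/m \leq L.
\]
The right side is thus at most $CL + 2\beta d' - \beta d/4$. This is
\eqref{eq:score}, because $\beta d = L\delta_J(g,T)$.
\end{proof}

\subsection{Finding every cluster}

Set $C_2 = 4(C_1 + 10)$, and let
$\cT_g = \{ T \in \cT : \delta(g,T) \leq C_2 \}$ be the set of prototypes near
cluster $g$. Initially these may have weight as small as $e^{-mL}$. The next
lemma shows that reweighting removes the factor $m$ from the exponent, for all
clusters at once.

\begin{lemma}\label{lem:mass}
Suppose that the conclusion of Lemma~\ref{lem:score} holds. Except with
probability $Ke^{-m/2}$ over the second sample,
$\bar\lambda(\cT_g) \geq e^{-(C_1+11)L}$ for every $g$.
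\end{lemma}

\begin{proof}
Fix $g$ and write $R_s = R_s(T_g)$. Using
$1 - \omega + \omega R_s \geq (1-\omega)(1 + \omega R_s)$ and
$(1-\omega)^n \geq e^{-2m}$, we get
\[
  1 \geq \lambda_{n+1}(T_g)
    \geq e^{-mL - 2m} \prod_{s=1}^n (1 + \omega R_s).
\]
Thus $\sum_s \log(1 + \omega R_s) \leq 3mL$. Call step $s$ a jump if
$R_s > e^{7L}$. Each jump contributes more than $6L$ to the sum, so there are
always fewer than $m/2$ jumps.

Call step $s$ deficient if $\lambda_s(\cT_g) \leq e^{-(C_1+10)L}$. This is
determined by the earlier rows. Condition on those rows, and suppose that step
$s$ is deficient and that $z_s$ comes from cluster $g$. Since
$\delta(g, T_g) = 0$, inequality \eqref{eq:score} gives
\[
  \E_g [1/R_s] = \sum_T \lambda_s(T) \E_g [f_T/f_{T_g}]
  \leq e^{C_1 L} \{ \lambda_s(\cT_g) + e^{-C_2 L/4} \} \leq 2e^{-10L}.
\]
By Markov's inequality, the step is then a jump with probability at least
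$1 - 2e^{-3L} \geq 0.9$. So, given the earlier rows, a deficient step is a
jump with probability at least $0.9 w_g \geq 3.6\omega$.

Let $I$ be the number of deficient steps, and let $I'$ be the number of these
that are jumps. Since $1 - 3.6\omega(1 - e^{-1}) \leq e^{-2\omega}$,
successive conditioning gives $\E \exp(2\omega I - I') \leq 1$. If
$I \geq n/2$, then $2\omega I - I' \geq m/2$. Hence
$\Pr(I \geq n/2) \leq e^{-m/2}$. When $I < n/2$, we have
$\bar\lambda(\cT_g) \geq e^{-(C_1+10)L}/2 \geq e^{-(C_1+11)L}$. A union bound
over $g$ completes the proof.
\end{proof}

\subsection{Merging and classifying}
\label{app:merge}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
Condition on the first two samples, and assume the conclusions of
Lemmas~\ref{lem:score} and~\ref{lem:mass}. For any $T \in \cT$, averaging
\eqref{eq:score} over its numerator gives
\[
  \E_g [\bar f/f_T] \leq \exp[ L \{ C_1 + 2\delta(g,T) \} ].
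\]
For the reverse ratio, restrict the sum that defines $\bar f$ to $\cT_g$, and
use the convexity of $x \mapsto 1/x$. This gives
\[
  \E_g [f_T/\bar f]
  \leq \frac{\max_{T' \in \cT_g} \E_g [f_T/f_{T'}]}{\bar\lambda(\cT_g)}
  \leq \exp[ L \{ 2C_1 + 2C_2 + 11 - \delta(g,T)/4 \} ].
\]
Set $\kappa = 2C_1 + 2C_2 + 32$. Call a row $Z$ with label $G$ typical for $T$
if
\begin{equation}\label{eq:typical}
  \delta(G,T)/4 - \kappa \leq H_T(Z) \leq 2\delta(G,T) + \kappa.
\end{equation}
By Markov's inequality, a new row is atypical with probability at most
$2e^{-21L} \leq e^{-20L}$. The probability that some prototype has $m/2$ or
more atypical rows in the third sample is at most
\[
  |\cT| \binom{n}{m/2} e^{-10mL} \leq e^{-8mL}.
\]
Except with a further probability $Ke^{-m/2}$, every cluster has at least $2m$
rows in the third sample. Assume that neither exception occurs. The total
exceptional probability so far is at most $5Ke^{-m/2}$.

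The separation assumption gives, for $g \neq h$ and every $T$ and $J$,
\begin{equation}\label{eq:apart}
  \delta_J(g,T) + \delta_J(h,T) \geq C_0/48.
\end{equation}
Take $C_0 = 192(C_1 + 20\kappa + 11)$, so that the right side exceeds
$80\kappa$.

Each $T_g$ is kept, because $H_{T_g} \leq \kappa$ on the rows of cluster $g$
that are typical for it. Conversely, any kept $T$ has a typical row with
$H_T \leq \kappa$. By \eqref{eq:typical}, some cluster $g(T)$ then satisfies
$\delta(g(T), T) \leq 8\kappa$. By \eqref{eq:apart}, every other cluster $h$
has $\delta(h,T) > 72\kappa$. In particular, $g(T)$ is unique and
$g(T_g) = g$.

Let $T$ and $T'$ be kept. If $g(T) = g(T')$, then at least $m$ rows of that
cluster are typical for both. On these rows
$\max(H_T, H_{T'}) \leq 17\kappa$, so the two prototypes are joined.
Conversely, suppose that they are joined. Fewer than $m$ rows are atypical for
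one or the other, so some row with $\max(H_T, H_{T'}) \leq 17\kappa$ is
typical for both. Its label $G$ has $\delta(G,T) \leq 72\kappa$ and
$\delta(G,T') \leq 72\kappa$, so $g(T) = G = g(T')$. There are therefore
exactly $K$ components. Number their representatives so that
$g(\hat T_g) = g$.

For $J = X, Y$ and $h \neq g$, we have $\delta_J(g, \hat T_g) \leq 8\kappa$,
and \eqref{eq:apart} gives $\delta_J(g, \hat T_h) \geq C_0/48 - 8\kappa$. By
Markov's inequality and \eqref{eq:score},
\[
  \Pr\{ D_J(Z, \hat T_h) \leq D_J(Z, \hat T_g) \mid G = g \}
  \leq \exp\{ L (C_1 + 18\kappa - C_0/192) \} \leq e^{-11L}.
\]
Summing over the at most $e^L$ values of $h$ gives the stated error bound.
\end{proof}

\section{Technical lemmas}
\label{app:technical}

We use the Chernoff bounds in the following standard form. Let $V$ be a sum of
independent variables with values in $[0,1]$. If $\E V \geq x$, then
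$\Pr(V \leq x/2) \leq e^{-x/8}$. If $\E V \leq x$, then
$\Pr(V \geq 2x) \leq e^{-x/3}$.

\begin{lemma}\label{lem:subg}
Let $V \in \R^d$ be sub-Gaussian with variance parameter $s^2$, meaning that
$\E e^{\ip{u}{V}} \leq e^{s^2\|u\|^2/2}$ for all $u$. Then for $t > 0$ and
$0 \leq \lambda < s^{-2}$,
\begin{gather*}
  \Pr\{ |\ip{u}{V}| > s\|u\|\sqrt{2t} \} \leq 2e^{-t},
  \qquad
  \E e^{\lambda\|V\|^2/2} \leq (1 - \lambda s^2)^{-d/2}, \\
  \Pr\{ \|V\|^2 > 4s^2(d+t) \} \leq e^{-t}.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound is the exponential Markov inequality. For the second, let
$\gamma$ be an independent standard normal vector. Then
\[
  \E e^{\lambda\|V\|^2/2} = \E e^{\sqrt{\lambda}\ip{\gamma}{V}}
  \leq \E e^{\lambda s^2\|\gamma\|^2/2} = (1 - \lambda s^2)^{-d/2}.
\]
The third follows from the second with $\lambda = 1/(2s^2)$.
\end{proof}

\begin{lemma}\label{lem:ks}
If $\xi$ is Bernoulli with mean $w \in (0, 1/2]$, then for all real $x$,
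\[
  \E e^{x(\xi - w)} \leq \exp[ x^2 / \{ 4\log(1/w) \} ].
\]
\end{lemma}

\begin{proof}
The inequality of \citet{kearns1998}, proved in full by \citet{berend2013},
states that for all real $x$,
\[
  \log \E e^{x(\xi - w)} \leq \frac{(1-2w)\,x^2}{4\log\{(1-w)/w\}},
\]
with the value at $w = 1/2$ defined by continuity. By convexity,
$-\log(1-w) \leq 2w\log 2 \leq 2w\log(1/w)$. Rearranging gives
$(1-2w)\log(1/w) \leq \log\{(1-w)/w\}$, and the result follows.
\end{proof}

\end{document}
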